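\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tY}{\tilde Y}
\newcommand{\tS}{\tilde S}

\begin{document}

\title{Sharp Bounds on the Feedback Gain of Finite-State Channels: A Factor-of-Two Theorem Without Gaussian Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shannon asserted that feedback does not increase the capacity of a channel whose state is determined by its inputs. The assertion is false, and it is natural to ask how large the gain can be. In this paper, we prove that it is at most a factor of two. The bound holds for every memoryless channel with arbitrary input constraints and arbitrary intersymbol interference. It extends the Pinsker--Ebert theorem, and the same proof extends the Cover--Pombra half-bit theorem to Gaussian noise with arbitrary input constraints. For the binary erasure channel with erasure probability $\varepsilon$, the supremum of the ratio $C^{fb}/C$ over finite-state constraints is exactly $1+\varepsilon$, so the factor two cannot be improved. For every channel with memory, we show that $C^{fb}\le(1+\gamma)C+\gamma-1$, where $\gamma$ is the largest factor by which past outputs can change the probability of the next output. The coefficient $1+\gamma$ is optimal. Bounds of this form are obtained for all indecomposable noncontrollable finite-state channels. Their additive term can be dropped when the receiver knows the state, but not when the state is hidden. The proofs compare the channel with an independent copy that receives the same inputs and whose outputs are not fed back.
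\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{hannon} proved that feedback does not increase the capacity of a memoryless channel~\cite{Shannon56}. He added, without proof, that the same holds for a channel with memory whose state can be calculated from the initial state and the transmitted letters. This class contains intersymbol interference~(ISI) channels with memoryless noise, as well as memoryless channels with run-length-limited~(RLL) or other constrained inputs. The added claim turned out to be false. Feedback gains have been found for ISI channels~\cite{Yang05}, for energy-harvesting channels~\cite{Shaviv15}, and for RLL-constrained binary channels~\cite{Sabag16,Li18,Thangaraj17}. In the other direction, there is no gain for unconstrained channels with additive noise on a finite group~\cite{Alajaji95}, or for certain channels that are close to memoryless~\cite{Zhang26}.

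For a finite-state channel~(FSC), the feedforward capacity $C$ and the feedback capacity $C^{fb}$ are described by limits of mutual information and of directed information~\cite{Gallager68,Massey90,Tatikonda09,Permuter09}. Much effort has gone into bounding these limits numerically; see~\cite{Tsur26} for a survey. Huang, Kav\v{c}i\'{c} and Ma~\cite{Huang12} studied \emph{noncontrollable} FSCs, whose state evolves independently of the inputs. They bounded both capacities from above by letting the source see delayed outputs and delayed states. They also pointed out that, for want of good lower bounds, the tightness of their bounds on $C^{fb}$ could not be assessed. Such methods treat one channel at a time, and they do not say how far apart $C$ and $C^{fb}$ can be.

This question has a classical answer for additive Gaussian noise under an average power constraint. Pinsker and Ebert showed that $C^{fb}\le 2C$~\cite{Ebert70}. Cover and Pombra~\cite{Cover89} gave a short proof and showed that the gain is also at most half a bit; see~\cite{Kim10} for the history. These proofs use the optimality of Gaussian inputs, which reduces the problem to inequalities between determinants. They do not apply to finite alphabets, to RLL constraints, or to other kinds of noise.

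The objective of this paper is to bound the feedback gain in general, with the best constants. Firstly, we prove that
\begin{equation}\label{eq:two}
C^{fb}\le 2C
\end{equation}
for Shannon's entire class. More precisely, $C^{fb}\le\Gamma_W(C)$ for a single-letter function $\Gamma_W$ that depends only on the noise, and not on the constraint or the ISI. For Gaussian noise of any covariance, and any input constraint, this gives
\[
C^{fb}\le\tfrac12\log\left(2e^{2C}-1\right),
\]
which contains both classical bounds. Secondly, we prove a bound for every channel with memory, and bounds for every indecomposable noncontrollable FSC whose constants depend only on the state chain. Thirdly, we show that the constants $2$, $1+\varepsilon$ and $1+\gamma$ in these results are optimal, and that no bound on the ratio alone holds for hidden states. To our knowledge, (\ref{eq:two}) was not known even for the RLL-type constraints and finite-alphabet ISI channels as a class.

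The main technique is to drive a second, independent copy of the channel with the inputs of a feedback encoder. Such copies are the decoupled tangent sequences of probability theory~\cite{dlPG99}. The closest earlier argument is due to Brada\v{c}, Singla and Zuzic~\cite{BSZ19}, who built on~\cite{GNS17} to prove that adaptivity at most doubles the value of a stochastic submodular probing problem. Their result concerns set functions of independent items and does not involve a message. We borrow the idea of the independent copy from these works, and our extremal constraints are modeled on the tight example of~\cite{BSZ19}.

\textbf{Structure:} Section~\ref{sec:model} gives the channel model. Section~\ref{sec:cap} defines the capacities and introduces the second copy of the channel. Three theorems on the feedback gain are presented in Section~\ref{sec:three}. Section~\ref{sec:add} treats additive noise with memory. Section~\ref{sec:tight} shows that the bounds are tight, and Section~\ref{sec:concl} concludes the paper.

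\textbf{Notation:} Upper-case letters denote random variables, lower-case letters denote their values, and $X^t=(X_1,\ldots,X_t)$. Logarithms are natural. The binary entropy function is $h_b$, and differential entropy is $h$. For probability laws $\mu$ and $\nu$, the relative entropy is $D(\mu\|\nu)$, and $\chi^2(\mu\|\nu)=\sum(\mu-\nu)^2/\nu$. We use the standard inequality $D\le\chi^2$. Alphabets are finite unless stated otherwise.

\section{Channel Model}\label{sec:model}

A \emph{channel} is a sequence of conditional laws $p_t(y_t|x^t,y^{t-1})$. An \emph{input constraint} is a sequence of nonempty sets $\mathcal A_n\subseteq\mathcal X^n$ of admissible inputs. A constraint is \emph{finite-state} if $\mathcal A_n$ consists of the label sequences of the paths of length $n$ that leave a fixed root in a finite, strongly connected directed graph.

The channel is \emph{memoryless} if
\begin{equation}\label{eq:dmc}
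p_t(y_t|x^t,y^{t-1})=W(y_t|x_t).
\end{equation}

{\bf Remark:} Suppose that the law of $Y_t$ depends on $X_t$ and on a state that is a function of $X^{t-1}$. Take the pair consisting of that state and $X_t$ as the new input letter. The channel becomes memoryless, and the state recursion becomes an input constraint. Hence (\ref{eq:dmc}) with arbitrary constraints covers Shannon's class, including linear and nonlinear ISI.

A \emph{noncontrollable FSC} has a stationary, irreducible and aperiodic Markov chain $S_t$ on a finite set, with transition matrix $P$, such that
\begin{equation}\label{eq:fsc}
\Pr(s_t,y_t|x^t,s^{t-1},y^{t-1})=P(s_t|s_{t-1})\,W(y_t|x_t,s_t).
\end{equation}
This is the indecomposable model of~\cite{Huang12}, restricted to its recurrent states and with the state index shifted by one. By the preceding remark, ISI may be present as well. We say that \emph{the receiver knows the state} if $S_t$ is a component of $Y_t$. In that case the state is fed back together with the rest of the output.

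\begin{example}\label{ex:ge}
In the Gilbert--Elliott channel, $Y_t=X_t\oplus Z_t$, and $\Pr(Z_t=1|S_t)$ depends on a two-state chain that the receiver does not observe. With the constraint that no two consecutive inputs equal $1$, this is the running example of~\cite{Huang12}.
\end{example}

\section{Channel Capacities and the Shadow Channel}\label{sec:cap}

\subsection{Channel Capacities}

A \emph{feedback encoder} of length $n$ consists of a random variable $M$ and functions
\[
X_t=f_t(M,Y^{t-1}),\qquad 1\le t\le n,
\]
such that $X^n\in\mathcal A_n$ almost surely. The variable $M$ contains the message and any private randomness. Given $(M,Y^{t-1})$, the output $Y_t$ has the law
\begin{equation}\label{eq:mu}
\mu_t=p_t(\cdot\,|X^t,Y^{t-1}).
\end{equation}
It follows that $I(M;Y^n)$ equals the directed information $\sum_t I(X^t;Y_t|Y^{t-1})$. Define
\[
C_n=\frac1n\sup I(X^n;Y^n),\qquad C_n^{fb}=\frac1n\sup I(M;Y^n).
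\]
The first supremum is over laws on $\mathcal A_n$ used without feedback, and the second is over feedback encoders.

All our upper bounds hold for every $n$. The following standard fact transfers them to the operational capacities $C$ and $C^{fb}$, i.e., to the suprema of the rates achievable with vanishing error probability.

\begin{proposition}\label{prop:op}
For a memoryless channel or a noncontrollable FSC with a finite-state constraint,
\[
C=\lim_{n\to\infty}C_n,\qquad C^{fb}\le\liminf_{n\to\infty}C_n^{fb}.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:op}.
\end{IEEEproof}

\subsection{The Shadow Channel}

\begin{definition}\label{def:shadow}
Fix a feedback encoder. The \emph{shadow output} $\tY^n$ is generated as follows. Given $(M,Y^{t-1},\tY^{t-1})$, the letters $Y_t$ and $\tY_t$ are independent, $Y_t$ has the law $\mu_t$, and $\tY_t$ has the law $p_t(\cdot\,|X^t,\tY^{t-1})$. We write
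\[
T_t=(Y^{t-1},\tY^{t-1}).
\]
\end{definition}

The encoder never sees $\tY^n$. Thus the pair $(X^n,\tY^n)$ can be produced without feedback: the transmitter simulates the channel privately, runs the feedback encoder on the simulated outputs, and sends the resulting $X^n$. The law of $X^n$ is unchanged. Therefore the bounds below also hold under constraints on that law, such as average cost constraints.

\begin{proposition}\label{prop:shadow}
For every channel and every feedback encoder,
\begin{align}
\sum_{t=1}^n I(X^t;\tY_t|\tY^{t-1})&=I(X^n;\tY^n)\le nC_n,\label{eq:sh1}\\
I(M;Y^n)&\le I(X^n;\tY^n)+\sum_{t=1}^n I(M;Y_t|T_t).\label{eq:sh2}
\end{align}
Moreover, for every output law $R_t$ that is a function of $T_t$,
\begin{equation}\label{eq:sh3}
I(M;Y_t|T_t)\le\E\,D(\mu_t\|R_t).
\end{equation}
\end{proposition}

\begin{IEEEproof}
The joint law of $(M,Y^n,\tY^n)$ is
\[
\Pr(m)\prod_t p_t(y_t|x^t,y^{t-1})\prod_t p_t(\tilde y_t|x^t,\tilde y^{t-1}),
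\]
where $x^n$ is a function of $(m,y^n)$. Hence, given $(M,Y^n)$, the sequence $\tY^n$ is distributed as the channel output for the fixed input $X^n$. In particular, $\tY_t$ is independent of $(M,Y^n,X^n)$ given $(X^t,\tY^{t-1})$. This proves (\ref{eq:sh1}).

Next, by the chain rule,
\begin{align*}
I(M;Y^n)&\le I(M;Y^n,\tY^n)\\
&=\sum_t\left[I(M;Y_t|T_t)+I(M;\tY_t|T_t,Y_t)\right].
\end{align*}
The second term in the brackets is at most
\[
I(M,Y^t;\tY_t|\tY^{t-1})=I(X^t;\tY_t|\tY^{t-1}).
\]
Together with (\ref{eq:sh1}), this gives (\ref{eq:sh2}).

Finally, $\mu_t$ is the law of $Y_t$ given $(M,T_t)$. The right side of (\ref{eq:sh3}) exceeds the left side by the expected divergence between the law of $Y_t$ given $T_t$ and $R_t$, which is nonnegative.
\end{IEEEproof}

When the channel depends on its past outputs, $Y_t$ and $\tY_t$ have different conditional laws. The next proposition compares them.

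\begin{proposition}\label{prop:div}
Let $\gamma>1$, and let $\mu$ and $\tilde\mu$ be laws with $\mu\le\gamma\tilde\mu$ pointwise. For every law $R$,
\begin{multline}\label{eq:div}
D(\mu\|R)\le\gamma D(\tilde\mu\|R)\\
+\min\Big\{1+\log\gamma,\ \frac{\gamma}{\gamma-1}\chi^2(\mu\|\tilde\mu)\Big\}.
\end{multline}
\end{proposition}

\begin{IEEEproof}
We may assume that $D(\tilde\mu\|R)<\infty$. The law $\nu=(\gamma\tilde\mu-\mu)/(\gamma-1)$ satisfies $\mu+(\gamma-1)\nu=\gamma\tilde\mu$. Consequently,
\[
D(\mu\|R)+(\gamma-1)D(\nu\|R)=\gamma D(\tilde\mu\|R)+J,
\]
where $J=D(\mu\|\tilde\mu)+(\gamma-1)D(\nu\|\tilde\mu)$. Since $\mu\le\gamma\tilde\mu$ and $\nu\le\gamma\tilde\mu/(\gamma-1)$,
\[
J\le\log\gamma+(\gamma-1)\log\frac{\gamma}{\gamma-1}\le 1+\log\gamma.
\]
Also $\chi^2(\nu\|\tilde\mu)=\chi^2(\mu\|\tilde\mu)/(\gamma-1)^2$. Bounding each divergence in $J$ by $\chi^2$ gives the second estimate.
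\end{IEEEproof}

\section{Three Theorems on the Feedback Gain}\label{sec:three}

We begin with Shannon's class. The bound is expressed through the advantage of two looks at a single input letter over one look.

\begin{definition}\label{def:gamma}
For a memoryless channel $W$ and $r\ge0$, let
\[
\Gamma_W(r)=\sup\left\{I(X;Y,\tY|U):\ I(X;Y|U)\le r\right\}.
\]
Here the law of $(U,X)$ is arbitrary, and given $(U,X)$ the outputs $Y$ and $\tY$ are independent with law $W(\cdot|X)$.
\end{definition}

The function $\Gamma_W$ is nondecreasing, and it is concave by time sharing. Since $I(X;\tY|Y,U)\le I(X;\tY|U)$, we have
\begin{equation}\label{eq:g2}
\Gamma_W(r)\le 2r.
\end{equation}
In particular, $\Gamma_W$ is continuous on $[0,\infty)$.

\begin{theorem}\label{thm:dmc}
For every memoryless channel $W$, every input constraint and every $n$,
\begin{equation}\label{eq:main}
C_n^{fb}\le\Gamma_W(C_n)\le 2C_n.
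\end{equation}
For a finite-state constraint, $C^{fb}\le\Gamma_W(C)\le2C$. Inequality (\ref{eq:main}) also holds for standard Borel alphabets whenever $C_n<\infty$.
\end{theorem}

\begin{IEEEproof}
Fix a feedback encoder, and put $r_t=I(X_t;\tY_t|T_t)$. Given $(M,T_t)$, the letters $Y_t$ and $\tY_t$ are independent with law $W(\cdot|X_t)$, and $X_t$ is a function of $(M,T_t)$. Therefore,
\begin{align}
I(M;Y^n)&\le\sum_t I(M;Y_t,\tY_t|T_t)\nonumber\\
&=\sum_t I(X_t;Y_t,\tY_t|T_t)\nonumber\\
&\stackrel{\rm(a)}{\le}\sum_t\Gamma_W(r_t)
\stackrel{\rm(b)}{\le} n\,\Gamma_W\Big(\frac1n\sum_t r_t\Big),\label{eq:chain}
\end{align}
where (a) is Definition~\ref{def:gamma} with $U=T_t$, and (b) is concavity. On the other hand,
\[
r_t\le I(X^t,Y^{t-1};\tY_t|\tY^{t-1})=I(X^t;\tY_t|\tY^{t-1}).
\]
By (\ref{eq:sh1}), $\sum_t r_t\le I(X^n;\tY^n)\le nC_n$. This proves (\ref{eq:main}). Only the chain rule and conditional independence were used, so the alphabets may be standard Borel. The statement about $C^{fb}$ follows from Proposition~\ref{prop:op}.
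\end{IEEEproof}

\begin{example}\label{ex:bec}
For an erasure channel with erasure probability $\varepsilon$, one look gives $(1-\varepsilon)H(X|U)$ and two looks give $(1-\varepsilon^2)H(X|U)$. Hence, for every constraint,
\begin{equation}\label{eq:bec}
C_n^{fb}\le(1+\varepsilon)\,C_n.
\end{equation}
\end{example}

{\bf Remark:} Theorem~\ref{thm:dmc} also gives a guarantee for the practice of bounding $C$ by allowing feedback. In Shannon's class, the value of the feedback dynamic program of~\cite{Yang05} overestimates $C$ by at most a factor of two. Moreover, any feedback policy, when run on a simulated channel, yields an input process that achieves at least half of its rate without feedback.

We next allow arbitrary memory. Let $\gamma\ge1$ be such that
\begin{equation}\label{eq:gam}
p_t(y|x^t,y^{t-1})\le\gamma\,p_t(y|x^t,\tilde y^{t-1})
\end{equation}
for all $t$, $y$, $x^t$, $y^{t-1}$ and $\tilde y^{t-1}$. Only the influence of past outputs enters (\ref{eq:gam}), and Shannon's class has $\gamma=1$. For any FSC, controllable or not, one may take for $\gamma$ the largest ratio $\Pr(y|x,s)/\Pr(y|x,s')$ over pairs of current states, since both sides of (\ref{eq:gam}) are mixtures over the state.

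\begin{theorem}\label{thm:gen}
For every channel satisfying (\ref{eq:gam}), every input constraint and every $n$,
\begin{equation}\label{eq:gen}
C_n^{fb}\le(1+\gamma)C_n+\min\{\gamma-1,\ 1+\log\gamma\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\tilde\mu_t=p_t(\cdot\,|X^t,\tY^{t-1})$, and let $R_t$ be the law of $\tY_t$ given $\tY^{t-1}$. Then
\[
\E\,D(\tilde\mu_t\|R_t)=I(X^t;\tY_t|\tY^{t-1}).
\]
If $\gamma=1$, then $\mu_t=\tilde\mu_t$, and Proposition~\ref{prop:shadow} gives the claim.

Let $\gamma>1$. The ratio $\ell=\mu_t/\tilde\mu_t$ lies in $[1/\gamma,\gamma]$ and has mean one under $\tilde\mu_t$. Averaging $(\gamma-\ell)(\ell-1/\gamma)\ge0$ under $\tilde\mu_t$ gives
\[
\chi^2(\mu_t\|\tilde\mu_t)\le(\gamma-1)^2/\gamma.
\]
By (\ref{eq:sh3}) and Proposition~\ref{prop:div},
\begin{multline*}
I(M;Y_t|T_t)\le\gamma I(X^t;\tY_t|\tY^{t-1})\\
+\min\{\gamma-1,\ 1+\log\gamma\}.
\end{multline*}
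Substitute this into (\ref{eq:sh2}) and use (\ref{eq:sh1}).
\end{IEEEproof}

Condition (\ref{eq:gam}) may fail when transition probabilities vanish. For noncontrollable FSCs, this difficulty can be removed. For $k\ge1$, define
\begin{align*}
\gamma_k&=\max_{a,a',s}\frac{P(s|a)}{P^k(s|a')},\\
\chi_k^2&=\max_{a,a'}\chi^2\big(P(\cdot|a)\,\big\|\,P^k(\cdot|a')\big),
\end{align*}
with $0/0=0$. Since the chain is irreducible and aperiodic, both quantities are finite for all large $k$. They depend only on the state chain, and not on $W$, the alphabets, the ISI or the constraint.

\begin{theorem}\label{thm:fsc}
Consider a noncontrollable FSC with any input constraint, and let $\gamma_k<\infty$.
\begin{enumerate}
\item For every $\gamma\ge\gamma_k$ with $\gamma>1$,
\begin{equation}\label{eq:hid}
C_n^{fb}\le(1+k\gamma)C_n+\min\Big\{1+\log\gamma,\ \frac{\gamma\chi_k^2}{\gamma-1}\Big\}.
\end{equation}
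\item If the receiver knows the state, then
\begin{equation}\label{eq:csir}
C_n^{fb}\le(1+k\gamma_k)\,C_n.
\end{equation}
\end{enumerate}
For a finite-state constraint, the same bounds hold for $C^{fb}$ and $C$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fsc}.
\end{IEEEproof}

For independent states, $\gamma_1=1$ and $\chi_1^2=0$, and we recover the factor two. Whenever $\gamma_1\le2$, the choice $k=1$, $\gamma=2$ gives
\begin{equation}\label{eq:weak}
C_n^{fb}\le3C_n+2\chi_1^2.
\end{equation}

\section{Additive Noise with Memory}\label{sec:add}

In this section,
\begin{equation}\label{eq:addch}
Y_t=g_t(X^t)+Z_t,
\end{equation}
where the functions $g_t$ are arbitrary and the noise $Z^n$ is independent of $M$.

\begin{corollary}\label{cor:gauss}
Let $Z^n$ be a real Gaussian vector with any nonsingular covariance matrix. Consider any input constraint under which the signals $g_t(X^t)$ have finite second moments. Then
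\begin{equation}\label{eq:gauss}
C_n^{fb}\le\tfrac12\log\left(2e^{2C_n}-1\right)\le\min\Big\{2C_n,\ C_n+\tfrac12\log2\Big\}.
\end{equation}
\end{corollary}

\begin{IEEEproof}
Remove the mean of the noise, and write its covariance as $LL^{\mathsf T}$ with $L$ lower triangular. Multiplying $Y^n$ by $L^{-1}$ is causal and causally invertible. It makes the noise white with unit variance, and the new signal at time $t$ is still a function of $X^t$. Hence Theorem~\ref{thm:dmc} applies with the channel $Y=V+Z$, where $Z\sim\mathcal N(0,1)$ and $V$ has finite variance.

Let $I_1$ and $I_2$ be the information about $V$ in one look and in two looks. Two looks are equivalent to their average $V+Z'$, where $Z'\sim\mathcal N(0,1/2)$. The variable $V+Z$ is distributed as $V+Z'$ plus an independent $\mathcal N(0,1/2)$ variable. The entropy power inequality~\cite{CoverThomas} gives
\[
e^{2h(V+Z)}\ge e^{2h(V+Z')}+\pi e.
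\]
Dividing by $\pi e$, we obtain $2e^{2I_1}\ge e^{2I_2}+1$.

The function $\varphi(r)=\frac12\log(2e^{2r}-1)$ is increasing and concave. Applying the last inequality for each value of $U$ and averaging shows that $\varphi$ can replace $\Gamma_W$ in (\ref{eq:chain}). The second inequality in (\ref{eq:gauss}) follows from $2z-1\le\min\{z^2,2z\}$.
\end{IEEEproof}

Under an average power constraint, (\ref{eq:gauss}) can also be deduced from the matrix relations of~\cite{Cover89} and Minkowski's determinant inequality. What is new is that it holds for binary inputs, peak constraints, RLL constraints and nonlinear ISI.

The half-bit bound has a counterpart for every additive noise process on a finite group. Its proof is an entropy sumset argument in the style of~\cite{Tao10}.

\begin{proposition}\label{prop:group}
Let (\ref{eq:addch}) take values in a finite abelian group, and let $\tilde Z^n$ be an independent copy of $Z^n$. For every input constraint,
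\begin{equation}\label{eq:group}
C_n^{fb}\le C_n+\frac1n\left[H(Z^n-\tilde Z^n)-H(Z^n)\right].
\end{equation}
\end{proposition}

\begin{IEEEproof}
The shadow output is $\tY_t=g_t(X^t)+\tilde Z_t$. Given $M$, the sequences $Y^n$ and $Z^n$ determine each other. Hence
\begin{align*}
I(M;Y^n)&=H(Y^n)-H(Z^n),\\
I(X^n;\tY^n)&=H(\tY^n)-H(Z^n).
\end{align*}
The difference of these two quantities is
\[
H(Y^n)-H(\tY^n)=H(Y^n|\tY^n)-H(\tY^n|Y^n).
\]
On the right, the first term is at most $H(Y^n-\tY^n)=H(Z^n-\tilde Z^n)$. The second is at least $H(\tY^n|Y^n,X^n)=H(Z^n)$.
\end{IEEEproof}

For the Gilbert--Elliott channel of Example~\ref{ex:ge}, let $p=\Pr(Z_1=1)$. Then $H(Z^n-\tilde Z^n)\le nh_b(2p(1-p))$ and $H(Z^n)\ge nH(Z_2|S_1)$. Therefore, for every finite-state constraint,
\[
C^{fb}-C\le h_b\big(2p(1-p)\big)-H(Z_2|S_1).
\]

\section{Tightness of the Bounds}\label{sec:tight}

We first show that (\ref{eq:bec}) is the best possible bound for every binary erasure channel.

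\begin{theorem}\label{thm:bec}
For the binary erasure channel with erasure probability $\varepsilon\in(0,1)$,
\[
\sup\frac{C^{fb}}{C}=1+\varepsilon,
\]
where the supremum is over finite-state constraints with $C>0$. Consequently, the factor two in Theorem~\ref{thm:dmc} cannot be reduced, even for binary inputs.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:bec}.
\end{IEEEproof}

The extremal constraint lets the transmitter either repeat its last packet or begin a new and smaller one. The packet sizes are chosen so that, without feedback, no schedule of repetitions is better than sending only the first packet. With feedback, a packet is repeated exactly until it arrives. If the state is partly predictable, the transmitter can also wait for favorable slots, and this leads to the next result.

\begin{theorem}\label{thm:sharp}
For every $\gamma>1$ and $\delta>0$, there is a noncontrollable FSC with $\gamma_1=\gamma$, with state known at the receiver, and with a finite-state constraint, such that
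\[
C^{fb}\ge(1+\gamma-\delta)\,C.
\]
The channel satisfies (\ref{eq:gam}), and $C^{fb}$ can be made arbitrarily large. Hence the coefficient $1+\gamma$ is optimal in Theorem~\ref{thm:gen}, and in Theorem~\ref{thm:fsc} with $k=1$, whatever additive function of $\gamma$ is allowed.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

Finally, the additive terms are needed when the state is hidden. This is so even without input constraints and with arbitrarily weak memory.

\begin{example}\label{ex:hidden}
Fix an integer $J\ge2$ and $\theta\in(0,1)$. The state is $S_t=(A_t,G_t)$, where the $A_t$ are independent and uniform on $\{1,\ldots,J\}$, and $G_t\in\{0,1\}^J$. Given the past and $A_t$, the entries of $G_t$ are independent. The entry with index $A_{t-1}$ equals $1$ with probability $(1-\theta)/2$, and the others are uniform. A direct calculation gives
\[
\gamma_1=\frac{1+\theta}{1-\theta},\qquad\chi_1^2=\frac{2\theta^2}{1-\theta^2}.
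\]
The input is a pair $(j_t,b_t)$ consisting of an index and a bit. The output is
\[
Y_t=\big(A_t,\ b_t\oplus G_t(j_t)\big).
\]
Let $c=\log2-h_b((1-\theta)/2)$, so that $c\ge\theta^2/2$.

With feedback, the choice $j_t=A_{t-1}$ creates a binary symmetric channel of capacity $c$. Hence $C^{fb}\ge c$. Without feedback, fix any input sequence. The divergence between the law of $(A_0,Y^n)$ and the uniform law equals
\[
\sum_t\Pr(A_{t-1}=j_t)\,c=nc/J.
\]
Hence $C\le c/J$.

Thus $C^{fb}/C$ is unbounded as $J\to\infty$, however close $\gamma_1$ is to one. Since $c\ge(1-\theta^2)\chi_1^2/4$, the additive term in (\ref{eq:weak}) also has the right order.
\end{example}

\section{Conclusion}\label{sec:concl}

By comparing a channel with a copy whose outputs are not fed back, we have shown that feedback at most doubles the capacity of every channel in Shannon's class. The factor-of-two and half-bit theorems for Gaussian noise hold under arbitrary input constraints. For general channels with memory, the optimal coefficient is $1+\gamma$. For noncontrollable FSCs, the ratio $C^{fb}/C$ is bounded in terms of the state chain when the receiver knows the state, while hidden states require an additive term.

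These are worst-case statements. For one particular channel, the numerical bounds of~\cite{Huang12} will usually be closer to capacity. We have not determined the largest ratio for a fixed binary symmetric channel, and we do not claim that the constants of Theorem~\ref{thm:fsc} are optimal for $k>1$.

\appendices

\section{Proof of Proposition~\ref{prop:op}}\label{app:op}

\begin{IEEEproof}
Fano's inequality gives $C\le\liminf C_n$ and $C^{fb}\le\liminf C_n^{fb}$. It remains to prove that $C\ge\limsup C_n$.

The graph is strongly connected, and all paths of length $n$ from the root end in one cyclic class. Hence there is an $\ell$, bounded independently of $n$, such that each of these paths can be extended back to the root in exactly $\ell$ steps. Draw codewords made of $m$ independent blocks. Each block has the law that attains $C_n$ and is followed by such an extension.

Let $p(y^n|x^n)$ be the law of one block with stationary initial state, and let $p(y^n)$ be the resulting output law. Score a codeword by summing $\log[p(y^n|x^n)/p(y^n)]$ over its blocks. Since the state chain is irreducible and aperiodic, the pairs of input and output blocks form a stationary ergodic sequence. The score of the transmitted codeword, divided by $m$, therefore tends to $nC_n$.

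For an independent codeword, the exponential of the score has mean one given the output. By Markov's inequality, this score exceeds $m(nC_n-\delta)$ with probability at most $e^{-m(nC_n-\delta)}$. Threshold decoding and the union bound show that every rate below $nC_n/(n+\ell)$ is achievable.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:fsc}}\label{app:fsc}

\begin{IEEEproof}
Realize the shadow channel with its own state sequence $\tS^n$, independent of $(M,S^n,Y^n)$. Let
\[
V_t=(\tY_{t-k},\tY_{t-2k},\ldots),
\]
where only positive indices are kept. This is a function of $T_t$. Apply the chain rule separately to each of the $k$ residue classes of times. Each class contributes at most $I(X^n;\tY^n)$, and so
\begin{equation}\label{eq:classes}
\sum_{t=1}^n I(X^n;\tY_t|V_t)\le k\,I(X^n;\tY^n).
\end{equation}

\emph{Part 1.} Let $\tilde\mu_t$ be the law of $\tY_t$ given $(X^n,V_t)$, and let $R_t$ be its law given $V_t$. Then
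\[
\E\,D(\tilde\mu_t\|R_t)=I(X^n;\tY_t|V_t).
\]
We can write
\begin{align*}
\mu_t&=\sum_s b_t(s)W(\cdot|X_t,s),\\
\tilde\mu_t&=\sum_s\tilde b_t(s)W(\cdot|X_t,s),
\end{align*}
where $b_t$ is the law of $S_t$ given $(M,Y^{t-1})$, and $\tilde b_t$ is the law of $\tS_t$ given $(X^n,V_t)$.

By the Markov property, $b_t$ is a mixture of rows of $P$, and $\tilde b_t$ is a mixture of rows of $P^k$. This includes the initial times, because the stationary law is a mixture of either kind. It follows that $b_t\le\gamma\tilde b_t$, and hence $\mu_t\le\gamma\tilde\mu_t$. By data processing and joint convexity,
\[
\chi^2(\mu_t\|\tilde\mu_t)\le\chi^2(b_t\|\tilde b_t)\le\chi_k^2.
\]
Let $\beta$ denote the minimum in (\ref{eq:hid}). Then (\ref{eq:sh3}) and Proposition~\ref{prop:div} give
\[
I(M;Y_t|T_t)\le\gamma I(X^n;\tY_t|V_t)+\beta.
\]
Summing over $t$ and using (\ref{eq:sh2}) and (\ref{eq:classes}) proves (\ref{eq:hid}).

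\emph{Part 2.} Write $Y_t=(S_t,O_t)$ and $\tY_t=(\tS_t,\tilde O_t)$. Let $W_0(\cdot|x,s)$ be the law of $O_t$ given the input and the state. The laws $b_t$ and $\tilde b_t$ are now $P(\cdot|S_{t-1})$ and $P^k(\cdot|\tS_{t-k})$, or the stationary law at the initial times. They are functions of $T_t$ and of $V_t$, respectively, and $b_t\le\gamma_k\tilde b_t$.

For $\tilde b_t(s)>0$, let $R_t(\cdot|s)$ be the law of $\tilde O_t$ given $V_t$ and $\tS_t=s$, and put
\[
d_t(s)=D\big(W_0(\cdot|X_t,s)\,\big\|\,R_t(\cdot|s)\big)\ge0.
\]
Apply (\ref{eq:sh3}) with the reference law $b_t(s)R_t(o|s)$. We obtain
\begin{align*}
I(M;Y_t|T_t)&\le\E\sum_s b_t(s)d_t(s)\\
&\le\gamma_k\,\E\sum_s\tilde b_t(s)d_t(s)\\
&=\gamma_k\,I(X^n;\tY_t|V_t).
\end{align*}
The last step holds because $\tS_t$ is independent of $X^n$ given $V_t$. Now (\ref{eq:sh2}) and (\ref{eq:classes}) give (\ref{eq:csir}).

The statements for $C^{fb}$ and $C$ follow from Proposition~\ref{prop:op}.
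\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:bec}}\label{app:bec}

\begin{IEEEproof}
The upper bound is (\ref{eq:bec}). For the lower bound, fix positive integers $K$ and $B$, and let
\[
b_j=\lfloor B\varepsilon^j\rfloor,\qquad 0\le j<K.
\]
Divide time into frames of $K$ rounds, numbered $0,\ldots,K-1$. A round has $2^B$ channel uses and contains exactly one $1$, called its pulse. The pulse of round $j$ must either lie among the first $2^{b_j}$ positions or, if $j\ge1$, repeat the position of round $j-1$. This is a finite-state constraint.

\emph{Without feedback.} Call a maximal run of rounds in one frame with the same pulse position a packet. Let $\Pi$ describe the division into packets, which takes at most $K$ bits per frame. Let $E$ be the erasure pattern, which is independent of the input. Then
\[
I(X^n;Y^n)=H(Y^n|E)\le H(\Pi)+H(Y^n|\Pi,E).
\]
Consider a packet that occupies rounds $j,\ldots,j'-1$. Its pulse has at most $2^{b_j}$ possible positions, and it is received at least once with probability $1-\varepsilon^{j'-j}$. Given $(\Pi,E)$, the outputs in these rounds are determined by whether the pulse is received and, if it is, by its position. Their entropy in bits is therefore at most
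\[
1+b_j(1-\varepsilon^{j'-j})\le1+B(\varepsilon^j-\varepsilon^{j'}).
\]
The last terms telescope over a frame. Including $\Pi$, the capacity $C$ is at most $B+2K$ bits per frame. It is positive, since round $0$ has a free pulse position.

\emph{With feedback.} Send $b_0$ message bits in round $0$. In round $j\ge1$, send $b_j$ new bits if the pulse of round $j-1$ was received, and repeat that pulse otherwise. The receiver can follow this rule. Bits that are undelivered at the end of a frame return to the queue.

New bits are sent in round $j$ with probability $a_j$, where $a_0=1$ and $a_j=1-\varepsilon$ for $j\ge1$. They are delivered within the frame with probability $1-\varepsilon^{K-j}$. By the law of large numbers, $C^{fb}$ is at least
\[
\sum_{j=0}^{K-1}a_jb_j\,(1-\varepsilon^{K-j})
\]
bits per frame.

Divide this by $B+2K$, let $B\to\infty$, and then let $K\to\infty$. The limit is
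\[
1+(1-\varepsilon)\sum_{j\ge1}\varepsilon^j=1+\varepsilon.
\]
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\begin{IEEEproof}
Fix $\alpha\in(0,1)$ and $0<p\le1/(1+\gamma)$, and put $q=\gamma p$. The state is a pair of bits $S_t=(A_t,E_t)$. Given the past, the two bits are independent, $\Pr(A_t=1)=\alpha$, and
\[
\Pr(E_t=1|A_{t-1})=\begin{cases}q,&A_{t-1}=1,\\ p,&A_{t-1}=0.\end{cases}
\]
Since $(1-p)/(1-q)\le\gamma$, we have $\gamma_1=\gamma$. The pairs $(A_{t-1},E_t)$ are independent over $t$. Hence the bits $E_t$ by themselves are independent with mean $\bar p=(1-\alpha)p+\alpha q$. Let $w=1-\bar p$.

Fix positive integers $K\le L$ and $B$, and let $b_j=\lfloor Bw^j\rfloor$. Time is divided into frames of $L$ slots. The transmitter may use at most $K$ slots in a frame and is idle in the others. In its $j$th use, counted from $j=0$, it either opens a packet of $b_j$ bits or repeats the packet most recently opened in that frame. The input letter records the packet and which action is taken. This is a finite-state constraint.

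The output consists of $S_t$ and, if $E_t=1$, of the input letter. The receiver thus knows the state, and (\ref{eq:gam}) holds.

\emph{Without feedback.} Let $\Pi$ record which slots are idle, open a packet, or repeat one. Then $H(\Pi)\le n\log3$, and
\[
I(X^n;Y^n)=H(Y^n|S^n)\le H(\Pi)+H(Y^n|\Pi,S^n).
\]
Given $(\Pi,S^n)$, the output is determined by the delivered packets. A packet sent in uses $j,\ldots,j'-1$ is delivered with probability $1-w^{j'-j}$. It therefore contributes at most $B(w^j-w^{j'})$ bits. These terms telescope, so $C$ is at most $B+2L$ bits per frame.

\emph{With feedback.} Use slot $t$ when $A_{t-1}=1$, as long as fewer than $K$ slots of the frame have been used. Repeat each packet until it is delivered, and then open a new one. The receiver can follow this rule because it knows the states. Each use succeeds independently with probability $q$.

As $L\to\infty$, all $K$ uses occur with probability tending to one. By the ergodic theorem, $C^{fb}$ is at least
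\[
\sum_{j=0}^{K-1}a_jb_j\big(1-(1-q)^{K-j}\big)-\eta_LB
\]
bits per frame. Here $a_0=1$, $a_j=q$ for $j\ge1$, and $\eta_L\to0$ as $L\to\infty$, uniformly in $B$.

Divide this by $B+2L$. Let $B\to\infty$, then $L\to\infty$, and then $K\to\infty$. The limit is
\[
1+q\sum_{j\ge1}w^j=1+\frac{q(1-\bar p)}{\bar p},
\]
which tends to $1+\gamma$ as $\alpha\to0$ and $p\to0$. Since $B$ is chosen last, $C^{fb}$ can be made arbitrarily large.
\end{IEEEproof}

\end{document}
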